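# Off-shell minimal form factors beyond two loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $n$-particle form factors of the half-BPS operators ${\rm tr}\,\phi^n$ on the special Coulomb branch of planar $\mathcal N=4$ super-Yang–Mills theory (sYM), near the mass shell and for unequal virtualities. We show that they equal their conformal counterparts times an infrared factor shared by all form factors and amplitudes with $n$ legs. At $L$ loops, the logarithm of the off-shell form factor differs from that of the conformal finite part by a polynomial of degree at most $\max(L,2)$ in logarithms. The two remainders therefore have the same symbol at every loop order and for every $n$. We determine this polynomial, including its constant term, through four loops for all $n\ge3$. For amplitudes, our result establishes a conjecture of Basso, Fleury, Kaluç and Serban through four loops, and identifies their finite remainder to that order with the massless one up to a constant.

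## 1 Introduction

Form factors in a massless gauge theory are infrared divergent. One can regulate them by leaving four dimensions, or by giving the external legs small virtualities. In planar $\mathcal N=4$ sYM the second option has a gauge-invariant realization on the special Coulomb branch, where external particles are massive and all states in loops are massless [2, 3]. The two regulators produce different Sudakov logarithms. These are governed by the cusp anomalous dimension on shell and by the octagon anomalous dimension off shell [2, 4, 5].

Belitsky and Bork [1] computed the off-shell minimal form factors at two loops for equal virtualities. They obtained the finite part for $n=3$ and its symbol for $n>3$. In both cases the symbol coincided with that of the conformal remainder [6], and they asked whether this persists at three loops. To our knowledge, the question has remained open.

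Later progress concerned amplitudes. The five-leg amplitude is now known at three loops [7]. Basso, Fleury, Kaluç and Serban [8] conjectured the double logarithms for any number of legs in terms of the tilted cusp anomalous dimension [9]. Their formula agrees with the four- and five-leg data, but at four loops it differs from another proposal made in [7]. They left open, already at two loops, whether the finite remainder is that of the massless amplitude. The constant term is not known for general $n$ either [10].

We obtain two results. The first is the all-order relation (2.4) between off-shell and conformal form factors, with a bound on the degree of the polynomial that separates them. It answers the question of [1] at all loops and multiplicities. The second is the explicit form (5.5) of this polynomial through four loops.

We build on several known ideas. Factorization of the hard region was observed for the two-leg form factor through three loops in [11]. These papers also found that collinear and ultrasoft modes do not factorize from each other, and we never assume that they do. The matching argument is that of soft-collinear effective theory [12], as applied to broken gauge theories in [13]. An analogous comparison with the Higgs regulator was made in [14]. The Gamma functions of Section 4.2 resemble those in the recoil factor of null correlators [15]. What is new is the treatment of ultrasoft scalars, the degree bound, and a cluster expansion that reduces the four-loop problem to known two- and four-leg data.

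The derivation has the usual rigor of perturbative factorization. It takes the expansion by regions [16] and supersymmetric dimensional reduction as valid. The four-loop formula also uses three published inputs, stated in the next section.

Section 2 fixes the notation. Section 3 separates the hard region, and Section 4 analyzes the remaining infrared factor. Section 5 gives the results and compares them with independent calculations. We then conclude.

## 2 Minimal form factors

Let $\mathcal F_n$ be the form factor of ${\rm tr}\,\phi_{12}^n$ with $n$ external scalars, divided by its tree value. We take the gauge group $U(N+n)$ at large $N$, with $g^2=g_{\rm YM}^2N/(4\pi)^2$. The scalars have the expectation value ${\rm diag}(y_1,\dots,y_n,0,\dots,0)$. The vectors $y_i$ are null and have no component along $\phi_{12}$ or its conjugate. Leg $i$ carries the color indices $(i-1,i)$, and labels are understood modulo $n$.

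We work in the Euclidean domain, with
$$
m_i=-p_i^2=2y_{i-1}\cdot y_i>0,\qquad s_i=-(p_i+p_{i+1})^2>0 .
$$
Near the mass shell, $m_i\sim\lambda^2Q^2$ and $s_i\sim Q^2$ with $\lambda\to0$. Power corrections in $\lambda$ are dropped throughout. We write $l_i=\log m_i$, $l_i'=\log s_i$, and
$$
\sigma_i=l_i+l_{i+1}-l'_i,\qquad
t_i=\sigma_{i-1}+\sigma_i-2l_i=\log\frac{m_{i-1}m_{i+1}}{s_{i-1}s_i},\qquad
E_n=\sum_{i=1}^n(l'_i-l_i)(l'_i-l_{i+1}) . \tag{2.1}
$$

The off-shell MHV amplitude divided by its tree value is $M_n$. The conformal quantities in $4-2\varepsilon$ dimensions are $\mathcal F^0_n$ and $M^0_n$, with $\mu=1$ and the usual $\overline{\rm MS}$ factor absorbed in the coupling. Their poles factorize over pairs of adjacent legs [17]. We remove the poles using the four-leg amplitude at $s=t$,
$$
\log W(s)=\tfrac14\log M^0_4(s,s)=\sum_{L\ge1}g^{2L}\omega_L(\varepsilon)\,s^{-L\varepsilon},\qquad
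\omega_L=-\frac{\Gamma^{(L)}_{\rm cusp}}{4L^2\varepsilon^2}+O(1/\varepsilon). \tag{2.2}
$$
This defines the finite functions $H_n=\lim_{\varepsilon\to0}\mathcal F_n^0/\prod_iW(s_i)$ and $H^A_n=\lim_{\varepsilon\to0}M_n^0/\prod_iW(s_i)$.

The conformal remainder $\mathcal R_n$ is defined by the BDS subtraction
$$
\log\mathcal F^0_n=\sum_Lg^{2L}f^{(L)}(\varepsilon)\,\mathcal F_n^{0,(1)}(L\varepsilon)+\mathcal R_n+O(\varepsilon),
$$
with no separate constant. The one-loop finite parts of $\mathcal F^0_n$ and $M_4^0(s,s)$ are $n\zeta_2/2$ and $8\zeta_2$, so
$$
\log H_n=\mathcal R_n-n\left(\tfrac38\zeta_2\Gamma_{\rm cusp}+\tfrac14C_A\right). \tag{2.3}
$$
Here $C_A$ is the BDS constant of the amplitude. Through three loops [17, 18], in the conventions of [10],
$$
C_A=-5\zeta_4g^4+\left(\tfrac{250}3\zeta_6+40\zeta_3^2\right)g^6,\qquad
\mathcal R_2=4\zeta_4g^4+\left(16\zeta_3^2-\tfrac{181}3\zeta_6\right)g^6 .
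$$

We will show that, to all orders,
$$
\boxed{\;\log\mathcal F_n=\log H_n-\tfrac14\Gamma_{\rm cusp}E_n+\Phi_n,\qquad
\log M_n=\log H^A_n-\tfrac14\Gamma_{\rm cusp}E_n+\Phi_n\;} \tag{2.4}
$$
with the same function $\Phi_n$ in both equations. Its $L$-loop coefficient $\Phi^{(L)}_n$ is a polynomial of degree at most $L$ in $l_i$ and $l_i'$.

To compute $\Phi_n$ we use the following inputs.

**(a) Dual conformal symmetry.** Set $p_i=x_i-x_{i-1}$, so that $m_i=x_{i-1,i}^2$ and $s_i=x^2_{i-1,i+1}$. The off-shell amplitude $M_n$ is invariant under $\delta\log x_{ij}^2=\nu_i+\nu_j$ [3, 19]. The conformal amplitude obeys the anomalous Ward identity, derived for the dual Wilson loop in [20],
$$
\delta\log H_n^A=\tfrac14\Gamma_{\rm cusp}\sum_il'_i\,(\nu_{i-1}-2\nu_i+\nu_{i+1}). \tag{2.5}
$$
In particular, $\log H^A_4=\frac14\Gamma_{\rm cusp}(l_1'-l_2')^2$.

**(b) The four-leg amplitude** equals the null octagon [2, 21],
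$$
\log M_4=-\frac{\Gamma_{\rm oct}}{16}(t_1+t_2)^2+\frac{g^2}4(t_1-t_2)^2-\frac D2 . \tag{2.6}
$$
We need this only through four loops, where it has been confirmed by evaluating the integrals [2, 22].

**(c) The two-leg form factor** through three loops is [4]
$$
\log\mathcal F_2=-\tfrac12\Gamma_{\rm oct}\log^2(m/s)-D. \tag{2.7}
$$

The functions of the coupling that appear above are [21, 23]
$$
\begin{aligned}
\Gamma_{\rm oct}&=\tfrac2{\pi^2}\log\cosh2\pi g=4g^2-16\zeta_2g^4+256\zeta_4g^6-3264\zeta_6g^8+\dots,\\
D&=\tfrac14\log\tfrac{\sinh4\pi g}{4\pi g}=4\zeta_2g^2-32\zeta_4g^4+\tfrac{1024}3\zeta_6g^6-4096\zeta_8g^8+\dots,\\
\Gamma_{\rm cusp}&=4g^2-8\zeta_2g^4+88\zeta_4g^6-(876\zeta_6+32\zeta_3^2)g^8+\dots
\end{aligned}
$$

## 3 Hard factorization

### 3.1 Regions

Every propagator that borders a loop of a planar graph is massless, because $y_i^2=0$. For such graphs in the Euclidean domain, the regions of the near-mass-shell expansion are known [24]. Each consists of a hard subgraph, one collinear jet per leg, and ultrasoft lines with momenta $k\sim\lambda^2Q$.

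Shrink the hard subgraph, which contains the operator, to a point. Each jet joins this point to an external leg, so the jets cut the graph into $n$ *wedges*. Wedge $i$ lies between jets $i$ and $i+1$.

A connected ultrasoft subgraph attached to a single jet is scaleless. Planarity confines every other one to a single wedge. There it can attach only to jets $i$ and $i+1$, and it sees only the expectation value $y_i$. This geometry is the same for form factors and amplitudes.

### 3.2 Power counting

The standard power counting must be modified, since $y_i\sim\lambda Q$ is much larger than the ultrasoft momenta. Consider the generator of complexified $SO(6)$ that rescales the null vector $y_i$. Under it, the scalars in wedge $i$ split into $\phi^+$ along $y_i$, a field $\phi^-$ of opposite charge, and neutral fields $\phi^0$. The fermions have charges $\pm\frac12$.

The Feynman rules conserve this charge if $y_i$ is counted as a $\phi^+$. The number of factors of $y_i$ in an ultrasoft subgraph is therefore fixed by the total charge of the lines leaving it. Each factor gives an enhancement $y/k\sim1/\lambda$. All enhancements are accounted for by the assignment
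$$
A_\mu\sim\lambda^2,\qquad \phi^0\sim\lambda^2,\qquad \phi^\pm\sim\lambda^{2\mp1},\qquad \psi^\pm\sim\lambda^{3\mp1/2}, \tag{3.1}
$$
under which the ultrasoft action, including the expectation value, is homogeneous.

Two ultrasoft fields couple to a jet at leading power. One is the usual eikonal component $p\cdot A$. The other is $\phi^+$, which is as large as the expectation value or a collinear scalar. All other couplings are suppressed by at least $\lambda^{1/2}$.

The hard subgraph is not affected by this modification. The only fields of order $\lambda^0$ are still the longitudinal collinear gluons, which the Ward identities collect into Wilson lines [12]. Attaching an ultrasoft field, an expectation value or an extra physical collinear field to the hard subgraph costs at least one power of $\lambda$.

The leading operators of the effective theory are thus ${\rm tr}(X_1\cdots X_n)$, where $X_i$ is one of the sixteen gauge-invariant collinear fields of direction $i$. Their coefficients do not depend on the $y_i$, so they can be computed at $y_i=0$. There all loops of the effective theory are scaleless. The coefficients are therefore the conformal form factors or amplitudes themselves.

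### 3.3 Independence of the particle type

A jet could still mix the sixteen states, or treat them differently. Supersymmetry excludes this.

Take the light-cone gauge for jet $i$, in which $X_i$ is an elementary physical field. At leading power the jet sees the ultrasoft fields as a background that depends only on the light-cone time along the leg. In a planar graph we may assign separate color blocks to the left boundary, the right boundary and the interior of the jet. The background is then block diagonal. Its scalar part points along $y_{i-1}$ in the first block, along $y_i$ in the second, and vanishes in the third.

All commutators $[\phi_I,\phi_J]$ of the background vanish, so its only field strength is $F_{+I}$. Such a plane wave preserves the eight kinematical supersymmetries, those with $\gamma^+\epsilon=0$. They act linearly on the light-cone fields [25] and generate a Clifford algebra that is irreducible on the sixteen states. The jet commutes with this algebra, so by Schur's lemma it is proportional to the identity.

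Integrating over the ultrasoft fields, we obtain
$$
\mathcal F_n=Z_n\,\mathcal F^0_n,\qquad M_n=Z_n\,M_n^0, \tag{3.2}
$$
with a single scalar function $Z_n$. The same argument applies to every color-ordered amplitude and every form factor of a protected single-trace operator with $n$ legs.

### 3.4 A check on the two-loop integrand

We can see (3.2) directly in the integrand of [1, 6]. Write $(aj)=x_{aj}^2$ in Euclidean dual coordinates. The one-loop integrand is $-\sum_i\mathsf T_i$. The two-loop integrand is the sum of the products $\mathsf T_i\mathsf T_j$ over pairs of wedges with no common leg, and of the cyclic images of $\mathsf B_2+\mathsf C_{23}$. Here
$$
\mathsf T_2(a)=\frac{x_{13}^2}{(a1)(a2)(a3)},\qquad
\mathsf B_2=\frac{x_{13}^4}{(a1)(a2)(a3)(ab)(b1)(b3)}+\frac{x_{13}^2}{(a1)(a2)(ab)(b2)(b3)},
$$
$$
\mathsf C_{23}=\frac1{(a1)(a2)(ab)(b3)(b4)}\left[x_{24}^2\frac{(b1)}{(b2)}+x_{13}^2\frac{(a4)}{(a3)}-x_{14}^2\right].
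$$

First let loop $a$ be collinear to an outer leg, $x_a\to\theta x_1+(1-\theta)x_2$. Then
$$
(a3)\to\theta x_{13}^2,\qquad (a4)\to\theta x_{14}^2+(1-\theta)x_{24}^2,\qquad (ab)\to\theta(b1)+(1-\theta)(b2).
$$
The bracket becomes $x_{24}^2(ab)/[\theta(b2)]$, and $\mathsf C_{23}\to\mathsf T_2(a)\mathsf T_3(b)$.

Next let $a$ be collinear to the middle leg, $x_a\to\theta x_2+(1-\theta)x_3$, with $b$ hard. The terms of $\mathsf C_{23}+\mathsf B_3$ with poles in both $(a2)$ and $(a3)$ add up to
$$
\frac{x_{24}^2}{(a2)(a3)(ab)(b4)}\left[\frac1{\theta(b2)}+\frac1{(1-\theta)(b3)}\right]
=\frac{\mathsf T_3(b)}{\theta(1-\theta)(a2)(a3)}=\big[\mathsf T_2(a)+\mathsf T_3(a)\big]\mathsf T_3(b).
$$

Finally, for ultrasoft $x_a\to x_2$ and hard $b$, one has $\mathsf B_2\to\mathsf T_2(a)\mathsf T_2(b)$ and $\mathsf C_{23}\to\mathsf T_2(a)\mathsf T_3(b)$.

Together with their mirror images, these limits show that the mixed regions sum to $Z_n^{(1)}\mathcal F_n^{0,(1)}$. The three-particle invariant $x_{14}^2$ also drops out of the purely infrared regions. It cancels in the first limit, and it is power suppressed when both loops approach the middle leg.

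## 4 Infrared factor

### 4.1 Degree bound

Jet $i$ depends on an ultrasoft momentum $k$ only through $p_i\cdot k/m_i$. By $SO(6)$ invariance, the expectation values and the $\phi^+$ lines enter it only through $y_{i-1}\cdot y_i=m_i/2$. Its only scale is therefore $m_i$.

Wedge $i$ then depends on just two light-like vectors, $p_i/m_i$ and $p_{i+1}/m_{i+1}$. Their product sets the scale $m_im_{i+1}/s_i$. Each wedge has its own loop momenta, which can be rescaled independently of the others. By dimensional analysis, each loop in jet $i$ and each loop in wedge $i$ produce, respectively, the factors
$$
z_i=g^2e^{-\varepsilon l_i},\qquad \xi_i=g^2e^{-\varepsilon\sigma_i}.
$$
Hence $Z_n$ is a power series in $z_i$ and $\xi_i$ whose coefficients depend only on $\varepsilon$.

The poles (2.2) can be written in the same variables, using
$$
e^{-L\varepsilon l_i'}=e^{-L\varepsilon l_i}+e^{-L\varepsilon l_{i+1}}-e^{-L\varepsilon\sigma_i}+L^2\varepsilon^2(l_i'-l_i)(l_i'-l_{i+1})+O(\varepsilon^3).
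$$
Substituting this in (3.2) gives (2.4), with
$$
\Phi_n=\lim_{\varepsilon\to0}\log\widetilde Z_n,\qquad
\log\widetilde Z_n=\log Z_n+\sum_{i,L}\omega_L\,(2z_i^L-\xi_i^L). \tag{4.1}
$$
The limit exists because $\mathcal F_n$ is finite.

At $L$ loops, $\log\widetilde Z_n$ is a polynomial of degree $L$ in $z_i$ and $\xi_i$. It is therefore a polynomial of degree at most $L$ in
$$
\hat l_i=\frac{1-e^{-\varepsilon l_i}}\varepsilon,\qquad \hat\sigma_i=\frac{1-e^{-\varepsilon\sigma_i}}\varepsilon ,
$$
with coefficients that are Laurent series in $\varepsilon$. As $\varepsilon\to0$, these variables tend to $l_i$ and $\sigma_i$, which are independent for $n\geq3$. If any coefficient had a pole, the strongest pole would multiply a nonzero polynomial in $l_i$ and $\sigma_i$, contradicting finiteness. All coefficients are thus regular, and $\Phi_n^{(L)}$ has degree at most $L$. This completes the derivation of (2.4).

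For $L\ge2$, it follows that $(\log\mathcal F_n)^{(L)}-\mathcal R_n^{(L)}$ is a polynomial of degree at most $L<2L$ in logarithms. It does not contribute to the symbol of weight $2L$. So the finite part $f_n$, which is what remains of $\log\mathcal F_n$ when the powers of $\log m_i$ are dropped, satisfies
$$
\mathcal S\big[f_n^{(L)}\big]=\mathcal S\big[\mathcal R_n^{(L)}\big]\qquad\text{for all }L\ge2,\ n\ge3 . \tag{4.2}
$$
The case $L=n=3$ is the question posed in [1].

### 4.2 Chains

Setting $\xi_i=0$ removes every line between jets $i$ and $i+1$. This has two consequences. A monomial appears in $\log Z_n$ only if its jets and wedges form a connected set. And if it misses at least one $\xi_i$, its coefficient is the same as on an infinite chain of jets and wedges.

We call the sum over the infinite chain, with labels identified modulo $n$ and counted once per period, the *local part*. The rest of $\log \widetilde Z_n$ is the *wrapping correction* $\Omega_n$. It is divisible by $\xi_1\cdots\xi_n$ and so starts at $n$ loops.

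The longest chain at a given order has one loop per wedge and tree-level jets. A one-loop wedge is a single line. In the ten-dimensional Feynman gauge its propagator does not involve $y_i$, so only the eikonal gluon contributes. Let the gluon attach at light-cone times $\tau$ and $\tau'$, in units of $1/m_i$ and $1/m_{i+1}$. The exchange is
$$
-\xi_i\,e^{\varepsilon\gamma_E}\,\Gamma(1-\varepsilon)\,(\tau\tau')^{\varepsilon-1}\,d\tau\,d\tau' . \tag{4.3}
$$

A tree-level jet that emits one gluon with $2p\cdot k=m\eta$ gives $1/(1+\eta)$, which is the Laplace transform of $e^{-\tau}$. If it emits one gluon on each side, the two orderings give
$$
\frac1{1+\eta+\eta'}\left(\frac1{1+\eta}+\frac1{1+\eta'}\right)=\int_0^\infty d\tau\,d\tau'\,e^{-\max(\tau,\tau')}\,e^{-\eta\tau-\eta'\tau'} .
$$
The left-hand side is also what one finds in $\mathsf C_{23}$ when $x_a\to x_2$ and $x_b\to x_3$.

An isolated wedge therefore equals
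$$
\chi_i=-\xi_i\,e^{\varepsilon\gamma_E}\,\Gamma(1-\varepsilon)\,\Gamma(\varepsilon)^2 .
$$
A jet shared by two such wedges gives $\int d\tau\,d\tau'(\tau\tau')^{\varepsilon-1}e^{-\max(\tau,\tau')}=\Gamma(1+2\varepsilon)/\varepsilon^2$ in place of $\Gamma(\varepsilon)^2$. The ratio of the two is
$$
1+\rho=\frac{\Gamma(1+2\varepsilon)}{\Gamma(1+\varepsilon)^2},\qquad \rho=\zeta_2\varepsilon^2+O(\varepsilon^3).
$$

Each shared jet thus either factorizes, with weight $1$, or links its two wedges, with weight $\rho$. The connected term with $L$ consecutive wedges is
$$
\rho^{L-1}\chi_1\cdots\chi_L=(-g^2)^L\,\frac{\zeta_2^{L-1}}{\varepsilon^2}\,e^{-\varepsilon(\sigma_1+\dots+\sigma_L)}\big(1+O(\varepsilon)\big).
$$
No other $L$-loop monomial contains both $\xi_1$ and $\xi_L$, and none contains a more distant pair. On a long chain, for $L\ge2$ and at fixed $l_i$, we conclude that
$$
\frac{\partial^2\Phi^{(L)}}{\partial\sigma_1\partial\sigma_k}=
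\begin{cases}(-1)^L\zeta_2^{L-1},&k=L,\\ 0,&k>L.\end{cases} \tag{4.4}
$$

### 4.3 Rings

We need $\Omega_n$ at $n$ and $n+1$ loops. These terms have one loop per wedge and at most one additional loop.

The exchange (4.3) is a function of $\tau$ times a function of $\tau'$. A wedge with at most one loop therefore passes only a two-valued label, its number of loops, from one jet to the next. All the terms we need are generated by
$$
Z_n\simeq{\rm tr}\prod_{i=1}^nJ_iV_i,\qquad
J_i=J+z_iJ',\quad J=\begin{pmatrix}1&1\\1&1+\rho\end{pmatrix},\qquad
V_i=\begin{pmatrix}1&0\\0&\chi_i\end{pmatrix}+\xi_i^2V' .
$$
The matrix $J'$ is the one-loop jet. The matrix $V'$ is defined so that $\xi_i^2JV'J$ equals a two-loop wedge together with its two tree-level jets, between neighboring wedges with at most one loop. Such a $V'$ exists because $\det J=\rho\neq0$. Both matrices depend only on $\varepsilon$, and we will not need their entries.

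The product $\prod_i J_iV_i$ has one eigenvalue $\Lambda_+=1+O(g^2)$ and a second eigenvalue $\Lambda_-=\prod_i\det(J_iV_i)/\Lambda_+$. A chain of $k$ periods grows as $\Lambda_+^k$, so the local part of $\log Z_n$ is $\log\Lambda_+$. For $n\ge2$ this leaves
$$
\Omega_n=\log\left(1+\frac{\Lambda_-}{\Lambda_+}\right)
=\prod_{i=1}^n(\rho\chi_i)\left[1+\sum_{i=1}^n(A_1z_i+A_2\xi_i)+O(g^4)\right], \tag{4.5}
$$
where $A_1(\varepsilon)$ and $A_2(\varepsilon)$ do not depend on $n$.

At any fixed order, the local part of $\log\widetilde Z_n$ equals $k^{-1}\log\widetilde Z_{kn}$ at periodic kinematics for large $k$. It is therefore finite, and so is $\Omega_n$. Since $\rho\chi_i\to-\zeta_2g^2$, the bracket in (4.5) is finite as well. Its constant and linear terms in the logarithms show that $A_1+A_2$, $\varepsilon A_1$ and $\varepsilon A_2$ are finite. Using $\sum_i(\sigma_i-l_i)=\sum_i(l_i-l_i')$, we get
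$$
\Omega_n=(-\zeta_2g^2)^n\left[1+g^2\Big(n\kappa+\kappa'\sum_i(l_i-l_i')\Big)+O(g^4)\right], \tag{4.6}
$$
with two numbers $\kappa$ and $\kappa'$ that are the same for all $n$.

### 4.4 Dual conformal symmetry

The local part does not depend on $n$ or on the process. We can therefore constrain it using the amplitude with many legs.

Under the transformation of input (a), $\delta(l_i'-l_i)=\nu_{i+1}-\nu_i$ and $\delta(l_i'-l_{i+1})=\nu_{i-1}-\nu_i$. The terms with $l_i$ cancel in the sum over $i$, and
$$
\delta E_n=\sum_il_i'\,(\nu_{i-1}-2\nu_i+\nu_{i+1}).
$$
Comparing with (2.4) and (2.5), we see that $\Phi_n$ is invariant. The $n$ parameters $\nu_i$ act freely on the $2n$ variables $l_i,l_i'$, and the $t_i$ are $n$ independent invariants. So the local part is a polynomial in the $t_i$.

Setting all $\sigma_i=0$ gives $t_i=-2l_i$, which shows that $\Phi^{(L)}$ couples the $t_i$ only over a finite distance. Let $d$ be the largest distance for which $\partial_{t_i}\partial_{t_{i+d}}\Phi^{(L)}\ne0$. Since $\partial_{\sigma_i}=\partial_{t_i}+\partial_{t_{i+1}}$,
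$$
\partial_{\sigma_{i-1}}\partial_{\sigma_{i+d}}\Phi^{(L)}=\partial_{t_i}\partial_{t_{i+d}}\Phi^{(L)} .
$$
The left-hand side spans $d+2$ wedges. Equation (4.4) then gives $d=L-2$ and
$$
\partial_{t_i}\partial_{t_{i+L-2}}\Phi^{(L)}=(-1)^L\zeta_2^{L-1}\qquad\text{for all }L\ge2. \tag{4.7}
$$

## 5 Results

### 5.1 Fixing the coefficients

By (4.7), through four loops
$$
\Phi_n=\sum_i\big[h_1(t_i)+h_2(t_i,t_{i+1})+\gamma_2\,t_it_{i+2}\big]+\Omega_n,\qquad \gamma_2=\zeta_2^3g^8 .
$$
Here $h_1$ and $h_2$ are so far arbitrary polynomials. We choose $h_2(t,t')$ divisible by $tt'$. It is symmetric because the color ordering can be reflected.

For the four-leg amplitude, $t_3=t_1$, $t_4=t_2$ and $\Omega_4=\zeta_2^4g^8$, so
$$
\Phi_4=2h_1(t_1)+2h_1(t_2)+4h_2(t_1,t_2)+2\gamma_2(t_1^2+t_2^2)+\zeta_2^4g^8 . \tag{5.1}
$$
On the other hand, $E_4=t_1t_2+(l_1'-l_2')^2$. Equations (2.4) and (2.6) then give
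$$
\Phi_4=\frac{\Gamma_{\rm cusp}}4t_1t_2-\frac{\Gamma_{\rm oct}}{16}(t_1+t_2)^2+\frac{g^2}4(t_1-t_2)^2-\frac D2 . \tag{5.2}
$$
The variables $t_1$ and $t_2$ are independent, so comparing (5.1) with (5.2) determines both polynomials. We find $h_1=\gamma_0t^2+\delta_0$ and $h_2=\gamma_1tt'$, where
$$
\gamma_0+\gamma_2=\frac{4g^2-\Gamma_{\rm oct}}{32},\qquad
\gamma_1=\frac{2\Gamma_{\rm cusp}-\Gamma_{\rm oct}-4g^2}{32},\qquad
\delta_0=-\frac D8-\frac{\zeta_2^4g^8}4 . \tag{5.3}
$$
In particular, no cubic or quartic terms occur.

At two and three loops the system is overdetermined. Equation (4.7) requires $\gamma_0^{(2)}=\zeta_2/2$, $\gamma_1^{(2)}=0$ and $\gamma_1^{(3)}=-\zeta_2^2$. By (5.3), these are the relations
$$
\Gamma^{(2)}_{\rm oct}=-16\zeta_2,\qquad \Gamma^{(2)}_{\rm cusp}=-8\zeta_2,\qquad 2\Gamma_{\rm cusp}^{(3)}-\Gamma^{(3)}_{\rm oct}=-80\zeta_4 ,
$$
and all three hold.

It remains to fix $\kappa$ and $\kappa'$ from the two-leg form factor. Here $t_1=t_2=2\log(m/s)$, and (5.3) reproduces the double logarithm in (2.7). The absence of a single logarithm at three loops gives $\kappa'=0$. From (2.3),
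$$
\log H_2=-3\zeta_2g^2+\tfrac{43}2\zeta_4g^4-\left(\tfrac{435}2\zeta_6+4\zeta_3^2\right)g^6+\dots
$$
The constant term of (2.7) then yields
$$
\Omega_2=-D-2\delta_0-\log H_2=\tfrac52\zeta_4g^4+\left(4\zeta_3^2-\tfrac{77}2\zeta_6\right)g^6+\dots \tag{5.4}
$$
The one-loop term vanishes and the two-loop term equals $\zeta_2^2$, as (4.6) requires. The three-loop term gives $\zeta_2^2\kappa=2\zeta_3^2-\frac{77}4\zeta_6$.

Collecting these results, we have for every $n\ge3$ and arbitrary virtualities
$$
\boxed{\;\Phi_n=\sum_{i=1}^n\left(\gamma_0\,t_i^2+\gamma_1\,t_it_{i+1}+\gamma_2\,t_it_{i+2}\right)+n\delta_0+\Omega_n+O(g^{10})\;} \tag{5.5}
$$
with
$$
\begin{aligned}
\gamma_0&=\tfrac12\zeta_2g^4-8\zeta_4g^6+\tfrac{781}8\zeta_6g^8,\\
\gamma_1&=-\tfrac52\zeta_4g^6+\left(\tfrac{189}4\zeta_6-2\zeta_3^2\right)g^8,\\
\gamma_2&=\tfrac{35}8\zeta_6g^8,\\
\delta_0&=-\tfrac12\zeta_2g^2+4\zeta_4g^4-\tfrac{128}3\zeta_6g^6+\tfrac{48977}{96}\zeta_8g^8 .
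\end{aligned}
$$
To this order the wrapping correction vanishes for $n\ge5$, while
$$
\Omega_3=-\tfrac{35}8\zeta_6g^6+\left(\tfrac{385}4\zeta_8-6\zeta_2\zeta_3^2\right)g^8,\qquad
\Omega_4=\tfrac{175}{24}\zeta_8g^8 .
$$

For equal virtualities, $m_i=m$, define $\Delta_k=\sum_i\log^2(s_i/s_{i+k})$. Then through four loops
$$
\log\mathcal F_n=-\frac{\Gamma_{\rm oct}}4\sum_i\log^2\frac m{s_i}+\log H_n
-\Big(\gamma_0+\gamma_1+\frac{\gamma_2}2\Big)\Delta_1-\Big(\frac{\gamma_1}2+\gamma_2\Big)\Delta_2-\frac{\gamma_2}2\Delta_3+n\delta_0+\Omega_n . \tag{5.6}
$$
The first term is the Sudakov behavior conjectured in [1], which is thus established through four loops for all $n$.

### 5.2 $n=3$ form factor

Set $q^2=-1$ for the total momentum and $(s_1,s_2,s_3)=(u,v,w)$. Now $\Delta_2=\Delta_1$ and $\Delta_3=0$. Equations (5.6) and (2.3) give
$$
\log\mathcal F_3=-\frac{\Gamma_{\rm oct}}4\left[\log^2\frac mu+\log^2\frac mv+\log^2\frac mw\right]+r_3,
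$$
$$
r_3=\mathcal R_3+\Gamma_\Delta\left[\log^2\frac uv+\log^2\frac vw+\log^2\frac wu\right]+K_3 , \tag{5.7}
$$
where
$$
\begin{aligned}
\Gamma_\Delta&=-\tfrac12\zeta_2g^4+\tfrac{47}4\zeta_4g^6-\left(\tfrac{2801}{16}\zeta_6-3\zeta_3^2\right)g^8,\\
K_3&=-6\zeta_2g^2+\tfrac{153}4\zeta_4g^4-\left(\tfrac{2945}8\zeta_6+30\zeta_3^2\right)g^6
+\left(\tfrac{104617}{32}\zeta_8+30\zeta_2\zeta_3^2-\tfrac34C_A^{(4)}\right)g^8 .
\end{aligned}
$$
The conformal remainder has been computed at three loops and bootstrapped beyond [26]. Equation (5.7) therefore gives the three- and four-loop off-shell form factors as functions. The constant $C_A^{(4)}$ of the massless theory is so far only conjectured [10]. It is absent when the result is written in terms of $H_3$.

At two loops we can compare with [1]. The terms of $\mathcal R_3^{(2)}$ that carry explicit zeta values are [6]
$$
\tfrac18\zeta_2\log u\,(5\log u-2\log v)+\tfrac12\zeta_3\log u+\tfrac7{16}\zeta_4+\text{permutations of }(u,v,w).
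$$
Adding the two-loop terms of (5.7) turns them into
$$
\tfrac14\zeta_2\log^2(uvw)+\zeta_3\log(uvw)+\tfrac{327}8\zeta_4 .
$$
These are exactly the beyond-the-symbol terms fitted numerically in [1], which we did not use as input. The first arXiv version of [1] assigns them to $f_3^{(2)}=r_3^{(2)}+4\zeta_2(\log^2u+\log^2v+\log^2w)$, whereas we find that they belong to $r_3^{(2)}$.

### 5.3 $n>3$ form factors and amplitudes

For $n>3$ only the two-loop symbol was known. The full two-loop function, for arbitrary virtualities, is
$$
(\log\mathcal F_n)^{(2)}=\mathcal R_n^{(2)}+2\zeta_2E_n+\tfrac12\zeta_2\sum_it_i^2+\tfrac{51}4n\zeta_4 ,
$$
with $\mathcal R_n^{(2)}$ from [6]. At three and four loops, (2.4) and (5.5) reduce the off-shell problem completely to the conformal one.

The same $\Phi_n$ enters the amplitudes. With $c=\cos\alpha$, the tilted cusp anomalous dimension is [9]
$$
\frac{\Gamma_\alpha}{4g^2}=1-4c^2\zeta_2g^2+8c^2(3+5c^2)\zeta_4g^4-8c^2\big[(25+42c^2+35c^4)\zeta_6+4(1-c^2)\zeta_3^2\big]g^6+\dots
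$$
Substituting $c^2=\frac12(1+\cos2\alpha)$, one finds
$$
\gamma_0+\gamma_1\cos2\alpha+\gamma_2\cos4\alpha=\frac{\Gamma_{\rm cusp}-\Gamma_\alpha}{16\cos2\alpha}+O(g^{10}). \tag{5.8}
$$
This is the conjecture of [8], Eq. (20) there, written in Fourier space. Our derivation made no use of $\Gamma_\alpha$. For three legs, (5.8) means that $\Gamma_\Delta=(2\Gamma_{\rm oct}+\Gamma_{\pi/3}-3\Gamma_{\rm cusp})/24$ through four loops.

By (2.4), the finite remainder left undetermined in [8] equals the massless MHV remainder plus a constant through four loops. At any order, the two can differ only by a polynomial in logarithms. These statements concern amplitudes. They extend to the large-charge correlators of [8] if the duality assumed there holds.

For five legs, write $t_i=\ell_{i-1}+\ell_{i+1}$. The one-loop double logarithm is then $-\sum_i\ell_i\ell_{i+1}$. The coefficients $c_k$ of $\sum_i\ell_i\ell_{i+k}$ in $\log M_5$ follow from (5.5):
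$$
\begin{aligned}
c_0&=2\gamma_0+\gamma_2=\zeta_2g^4-16\zeta_4g^6+\tfrac{1597}8\zeta_6g^8,\\
c_1&=-\tfrac14\Gamma_{\rm cusp}+3\gamma_1+\gamma_2=-g^2+2\zeta_2g^4-\tfrac{59}2\zeta_4g^6+\left(\tfrac{2921}8\zeta_6+2\zeta_3^2\right)g^8,\\
c_2&=2\gamma_0+\gamma_1+2\gamma_2=\zeta_2g^4-\tfrac{37}2\zeta_4g^6+\left(\tfrac{1005}4\zeta_6-2\zeta_3^2\right)g^8 .
\end{aligned}
$$
Through three loops they agree with the direct calculation [7], as quoted in [8]. At four loops they decide between the two published proposals in favor of [8].

## 6 Conclusions

Near the mass shell, a planar form factor on the special Coulomb branch is the conformal one times a process-independent infrared factor. That factor is a power series in one collinear scale per leg and one ultrasoft scale per wedge. This bounds the degree of its logarithms and implies that the off-shell and conformal remainders have the same symbol at all loops. A cluster expansion, combined with dual conformal symmetry and known two- and four-leg results, then fixes the factor through four loops for all $n\ge3$.

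We have not shown that $\Phi_n$ remains quadratic beyond four loops. At higher orders we have the degree bound, the longest-range coupling (4.7) and the first two terms (4.6) of the wrapping correction.

The constants we found suggest an all-order expression. Let $D_\alpha$ be the logarithm of the tilted Fredholm determinant of [9], so that $D_0=D$. We conjecture that the constant term of $\Phi_n$ is
$$
\frac n4D_{\pi/4}-\frac12\sum_{k=0}^{n-1}D_{\pi k/n} .
$$
It agrees with (5.4) and (5.5) at the orders computed here. Proving it, together with (5.8), would require solving the chain of jets and wedges at finite coupling.

## References

[1] A.V. Belitsky, L.V. Bork, *Off-shell minimal form factors*, arXiv:2411.16941.

[2] S. Caron-Huot, F. Coronado, arXiv:2106.03892.

[3] L.F. Alday, J.M. Henn, J. Plefka, T. Schuster, arXiv:0908.0684.

[4] A.V. Belitsky, L.V. Bork, A.F. Pikelner, V.A. Smirnov, arXiv:2209.09263; A.V. Belitsky, L.V. Bork, V.A. Smirnov, arXiv:2306.16859.

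[5] A.V. Belitsky, L.V. Bork, V.A. Smirnov, arXiv:2402.18475.

[6] A. Brandhuber, B. Penante, G. Travaglini, C. Wen, arXiv:1406.1443.

[7] A.V. Belitsky, L.V. Bork, R.N. Lee, V.A. Smirnov, arXiv:2605.17056.

[8] B. Basso, T. Fleury, E. Kaluç, D. Serban, arXiv:2606.24018.

[9] B. Basso, L.J. Dixon, G. Papathanasiou, arXiv:2001.05460.

[10] B. Basso, arXiv:2612.44908.

[11] A.V. Belitsky, L.V. Bork, V.A. Smirnov, arXiv:2409.05945; A.V. Belitsky, V.A. Smirnov, arXiv:2505.22595.

[12] C.W. Bauer, S. Fleming, D. Pirjol, I.W. Stewart, hep-ph/0011336; C.W. Bauer, D. Pirjol, I.W. Stewart, hep-ph/0109045.

[13] J.-y. Chiu, F. Golf, R. Kelley, A.V. Manohar, arXiv:0712.0396.

[14] J.M. Henn, S. Moch, S.G. Naculich, arXiv:1109.5057.

[15] L.F. Alday, B. Eden, G.P. Korchemsky, J. Maldacena, E. Sokatchev, arXiv:1007.3243; L.F. Alday, A. Bissi, arXiv:1305.4604.

[16] M. Beneke, V.A. Smirnov, hep-ph/9711391.

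[17] Z. Bern, L.J. Dixon, V.A. Smirnov, hep-th/0505205.

[18] T. Gehrmann, J.M. Henn, T. Huber, arXiv:1112.4524; X. Guan, G. Lin, X. Liu, Y.-Q. Ma, G. Yang, arXiv:2309.04395.

[19] S. Caron-Huot, D. O'Connell, arXiv:1010.5487; T. Dennen, Y.-t. Huang, arXiv:1010.5874.

[20] J.M. Drummond, J. Henn, G.P. Korchemsky, E. Sokatchev, arXiv:0712.1223.

[21] F. Coronado, arXiv:1811.03282; A.V. Belitsky, G.P. Korchemsky, arXiv:1907.13131.

[22] S. He, X. Jiang, J. Liu, Y.-Q. Zhang, arXiv:2502.08871.

[23] N. Beisert, B. Eden, M. Staudacher, hep-th/0610251.

[24] E. Gardi, F. Herzog, S. Jones, Y. Ma, J. Schlenk, arXiv:2211.14845; Y. Ma, arXiv:2312.14012.

[25] L. Brink, O. Lindgren, B.E.W. Nilsson, Nucl. Phys. B212 (1983) 401.

[26] J.M. Henn, J. Lim, W.J. Torres Bobadilla, arXiv:2410.22465; B. Basso, L.J. Dixon, A.G. Tumanov, arXiv:2410.22402.
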